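\documentclass[reqno,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\overline{\mathbb C}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ro}{RO}
\DeclareMathOperator{\crt}{Crit}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Classifying the $C^*$-algebras of rational maps]{$K$-theory and classification of the groupoid $C^*$-algebras of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

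\begin{document}

\begin{abstract}
We compute the $K$-theory of Thomsen's groupoid $C^*$-algebras of the sphere, the Julia set and the Fatou set for every rational map of degree at least two. We show that the extension describing the algebra of the Julia set always splits, and we classify this algebra up to isomorphism with no assumption on the map. The algebra of the whole sphere is classified for a class of maps containing an open dense set in each degree.
\end{abstract}

\maketitle

\section{Introduction and presentation of results}

The orbit space of a chaotic dynamical system has no useful topology, and non-commutative geometry puts the $C^*$-algebra of a groupoid in its place. One then wants to know which algebra has been produced, and how much of the dynamics it remembers. For a local homeomorphism the groupoid is that of J. Renault, V. Deaconu and C. Anantharaman-Delaroche (\cite{Re}, \cite{De}, \cite{An}), and both questions can often be settled by computing $K$-groups and applying the Kirchberg--Phillips theorem (\cite{Ph}). A rational map $R$ of degree $d\geq 2$ has critical points, but K. Thomsen showed in \cite{Th1} that it still has a natural \'etale groupoid. In \cite{Th2} he described the resulting algebra $C^*_r(R)$ by means of two extensions,
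\begin{equation}\label{JF}
0\longrightarrow C^*_r(F)\longrightarrow C^*_r(R)\longrightarrow C^*_r(J)\longrightarrow 0
\end{equation}
and
\begin{equation}\label{JE}
0\longrightarrow C^*_r(J\setminus E)\longrightarrow C^*_r(J)\longrightarrow C^*_r(E)\longrightarrow 0 .
\end{equation}
Here $F$ and $J$ are the Fatou and Julia sets. The orbits of the groupoid are called restricted orbits, and $E$ is the union of the finite restricted orbits in $J$. Thomsen proved that $C^*_r(J\setminus E)$ is a Kirchberg algebra satisfying the universal coefficient theorem (UCT) of \cite{RS}, and that $C^*_r(E)$ is a sum of matrix and circle algebras. He left the $K$-theory of the Kirchberg algebra open, pointing to the critical points and the topology of $J$ as obstacles. Thus neither the ideal in \eqref{JE} nor the extension was identified. We identify both, for every $R$.

The answer involves a few integers. Each restricted orbit has an asymptotic valency, the limit of $\val(R^n,x)$ for any of its points $x$. For a totally invariant set $X$, let $V_X$ be the sum of the asymptotic valencies of the restricted orbits in $X$ which contain a critical point. Let $V'_X$ be the same sum over those which are pre-periodic and of finite asymptotic valency. The critical orbit relations also give an integer $m_X\geq0$, defined in Section \ref{Ktheory}, and we put $g_X=\gcd(d-1,m_X)$. Let $N$ be the number of cycles of Fatou components and $\omega$ the greatest common divisor of their lengths.

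For the whole sphere we find that
$$
K_0(C^*_r(R))\simeq \Z\oplus\Z^{V_{\C}}\oplus\Z_{g_{\C}},\qquad K_1(C^*_r(R))\simeq\Z^{1+V'_{\C}},
$$
with the unit generating the first summand. This covers $C^*_r(J)$ when $J=\C$. When $J\neq\C$ and there are no Herman rings,
$$
K_0(C^*_r(J))\simeq \Z^{N-1+V_J}\oplus\Z_{g_J},\qquad K_1(C^*_r(J))\simeq\Z^{N-1+V'_J}\oplus\Z_\omega ,
$$
and the position of the unit is given by $m_J$. When there are Herman rings one also needs an integer matrix, which records on which side of the rings the critical points lie. Theorem \ref{mainK} gives the formulas in all cases, together with those for $C^*_r(F)$.

The extension \eqref{JE} always splits, though not always unitally. Moreover, for any two rational maps $R$ and $R'$,
$$
C^*_r(J)\simeq C^*_r(J')
$$
if and only if the triples $(K_0,[1],K_1)$ are isomorphic and $C^*_r(E)\simeq C^*_r(E')$. This is Theorem \ref{mainJ}. For example, the family $z^2+c$ produces exactly six algebras.

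The algebra $C^*_r(R)$ remembers more. Call $R$ \emph{generic} when all its cycles of Fatou components are attracting and its critical points are simple, not pre-periodic, and in different grand orbits. By \cite{MSS}, \cite{Ma} and \cite{McS} the structurally stable maps have these properties and form an open dense set in each degree. For generic maps we show in Theorem \ref{mainR} that a complete invariant of $C^*_r(R)$ is
$$
\left(d;\ (p_1,n_1),\dots,(p_N,n_N)\right),
$$
up to the order of the pairs. Here $p_i$ is the period of the $i$-th attracting cycle and $n_i$ the number of critical points it attracts. For non-generic maps with $F\neq\emptyset$, polynomials among them, we compute the $K$-theory of $C^*_r(R)$ but do not obtain a complete dynamical invariant for it.

The method is to build $C^*_r(R)$ from an endomorphism of a type I algebra. That algebra belongs to a non-Hausdorff orbifold: a sphere with one extra cone point over $z$ for each valency greater than one with which an iterate of $R$ takes the value $z$. Its $K$-theory can be written down in terms of the isotropy groups.

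The closest earlier work concerns other algebras of a rational map, those of Deaconu and Muhly \cite{DM} and of Kajiwara and Watatani \cite{KW}. The $K$-theory of the latter was computed by V. Nekrashevych for hyperbolic post-critically finite maps (\cite{Ne}) and by J. Hume in general (\cite{Hu}). When $J$ contains no critical points their algebra is $C^*_r(J)$, and our formulas reduce to Hume's. The contribution of the Fatou cycles and Herman rings (Lemma \ref{fatou} below) and the form of the matrix are due to him. At the end of Section \ref{Julia} we compare the two algebras, as asked in \cite{Th2}. We use a Dolbeault class of the kind studied by D. Perrot \cite{Pe}. The classification arguments follow the method of M. R\o rdam \cite{Ro2}, as developed in \cite{ERR} and, for unital extensions, in \cite{GR}.

\section{\'Etale groupoids and $C^*$-algebras from a rational map}

\subsection{The transformation groupoid}
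We write $\mathbb N=\{0,1,2,\dots\}$, $\crt$ for the set of critical points, and $e_x=\val(R,x)$. By $\Z^\infty$ we mean the free abelian group of countably infinite rank. General references are \cite{Mi} for complex dynamics and \cite{Bl}, \cite{Ro3} for $K$-theory and Kirchberg algebras.

The groupoid $G$ consists of the quadruples $[x,k,\eta,y]$, where $\eta$ is a biholomorphic germ at $x$ with $\eta(x)=y$ and $R^n=R^m\circ\eta$ for some $n,m\in\mathbb N$ with $n-m=k$. Such an $\eta$ is a \emph{local transfer}. The range is $x$, the source is $y$, and $G$ carries the topology of germs. The orbit of $x$ is its \emph{restricted orbit}
$$
\Ro(x)=\left\{y:\ R^n(x)=R^m(y),\ \val(R^n,x)=\val(R^m,y)\ \text{for some } n,m\right\},
$$
and $x$ is \emph{exposed} when $\Ro(x)$ is finite. For a locally compact $\Ro$-invariant set $X$, let $G_X$ be the reduction of $G$ and put $C^*_r(X)=C^*_r(G_X)$. Thus $C^*_r(R)=C^*_r(\C)$.

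The asymptotic valency $v(x)=\lim_n\val(R^n,x)$ is constant on each restricted orbit $a$, and we denote its value by $v(a)$. We have $v(a)>1$ exactly when $a$ contains a critical point, and then we call $a$ \emph{critical}. The value $\infty$ occurs only in the grand orbit of a super-attracting cycle. Every other grand orbit contains exactly one restricted orbit with $v=1$.

We use the following results, which are Lemmas 3.2, 4.4 and 4.12, Corollary 4.7 and Theorem 4.13 of \cite{Th2}.

\begin{thm}[Thomsen]\label{thomsen}
The sequences \eqref{JF} and \eqref{JE} are exact, and $C^*_r(J\setminus E)$ is a Kirchberg algebra satisfying the UCT. The set $E$ has at most four points. The algebra $C^*_r(E)$ is the direct sum, over the restricted orbits $a\subseteq E$, of $v(a)$ copies of $M_{\# a}(C(\mathbb T))$ if $a$ is pre-periodic and of $M_{\# a}(\mathbb C)$ if not. Finally, the non-isolated points of a closed $\Ro$-invariant set form a totally invariant set.
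\end{thm}

The Fatou set is the disjoint union of finitely many totally invariant open sets $\Omega_1,\dots,\Omega_N$, the \emph{stable regions}, one for each cycle of components. Let $p_i$ be the length of the cycle in $\Omega_i$, so that $\omega=\gcd(p_1,\dots,p_N)$. Let $h$ be the number of cycles of Herman rings.

\subsection{An exact sequence}
The skew product $\widetilde G_X$ consists of the triples $(n,g,m)$ with $n,m\in\Z$ and $g=[x,n-m,\eta,y]\in G_X$. Its unit space is $X\times\Z$, and the triple has range $(x,n)$ and source $(y,m)$. Let $\phi$ be the automorphism $(n,g,m)\mapsto(n+1,g,m+1)$, and consider the open subgroupoid
$$
\Gamma_X=\left\{(n,[x,n-m,\eta,y],m):\ n,m\geq0,\ R^n=R^m\circ\eta\right\}
$$
with unit space $X\times\mathbb N$. Then $\phi(\Gamma_X)\subseteq\Gamma_X$ and $\widetilde G_X=\bigcup_j\phi^{-j}(\Gamma_X)$. Put
$$
B_X=C^*_r(\Gamma_X),\qquad \widetilde B_X=C^*_r(\widetilde G_X)=\varinjlim\,(B_X,\phi).
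$$

In the reduction of $\Gamma_X$ to $X\times\{0,\dots,l\}$ each fibre has at most $1+d+\dots+d^l$ elements. Its full and reduced norms are therefore both equivalent to the supremum norm, and hence equal. Equality passes to increasing unions of open subgroupoids. It thus holds for $\Gamma_X$, $\widetilde G_X$ and their reductions to locally closed invariant sets. In particular, closed invariant sets give short exact sequences for these algebras.

For an abelian group $M$ with an endomorphism $\phi$ we write $M^\phi=\ker(1-\phi)$ and $M_\phi=\coker(1-\phi)$. These groups do not change when $M$ is replaced by $\varinjlim(M,\phi)$, or by an invariant subgroup $M'$ such that $\phi$ is locally nilpotent on $M/M'$.

\begin{lemma}\label{PV}
There are exact sequences
$$
0\longrightarrow K_i(B_X)_\phi\longrightarrow K_i(C^*_r(X))\longrightarrow K_{1-i}(B_X)^\phi\longrightarrow0,\qquad i=0,1,
$$
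natural for inclusions of open, and restrictions to closed, $\Ro$-invariant sets. When $X$ is compact, the class of $1_{X\times\{0\}}$ is mapped to $[1]$.
\end{lemma}
\begin{proof}
The semi-direct product $\widetilde G_X\rtimes_\phi\Z$ is the product of $G_X$ with the pair groupoid $\Z\times\Z$. Hence $\widetilde B_X\rtimes_\phi\Z\simeq C^*_r(X)\otimes\K$, with $1_{X\times\{0\}}$ corresponding to $1\otimes e_{00}$. Apply the Pimsner--Voiculescu sequence.
\end{proof}

\subsection{The Dolbeault index}

\begin{lemma}\label{dolbeault}
Let $\mathcal G$ be a second countable Hausdorff \'etale groupoid whose unit space is a Riemann surface, possibly disconnected, on which the bisections act holomorphically. There is a homomorphism $\chi:K_0(C^*(\mathcal G))\to\Z$ which is compatible with holomorphic isomorphisms onto open subgroupoids. When $\mathcal G$ is the space $\C$, it takes the value $k+1$ on the line bundle $\mathcal O(k)$.
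\end{lemma}
\begin{proof}
Let $\mathcal H_0$ be the space of square integrable half-densities $f|dz|$, and $\mathcal H_1$ that of square integrable forms $f\,d\bar z$. Biholomorphic maps act isometrically on both, so both carry representations $\pi_0,\pi_1$ of $C^*(\mathcal G)$. Choose a bounded, properly supported pseudodifferential operator $T:\mathcal H_0\to\mathcal H_1$ of order zero whose principal symbol at a real covector $\xi\ne0$ is $|\xi^{0,1}|\mapsto\xi^{0,1}$. This symbol is unitary and invariant under biholomorphic maps. Hence $T^*T-1$ and $TT^*-1$ are locally compact, and $T\pi_0(f)-\pi_1(f)T$ is compact when $f$ is smooth and compactly supported in a bisection. Such functions span a dense subspace, so we have a Fredholm module. Let $\chi$ be the pairing with it. Up to locally compact perturbation $T$ is determined by its symbol, which gives the compatibility. On $\C$ the symbol class is that of $\bar\partial$, and the last assertion is the Riemann--Roch theorem.
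\end{proof}

When $X$ is open in $\C$ we obtain in particular a $\phi$-invariant homomorphism $\chi$ on $K_0(B_X)$ and on $K_0(\widetilde B_X)$. Let $\beta=[\mathcal O(1)]-[1]\in K^0(\C)$, so that $\chi(\beta)=1$. For a connected open set $U\subsetneq\C$, the group $K^0(U)=K_0(C_0(U))$ is infinite cyclic. It is generated by the element $\beta_U$ which maps to $\beta$, and $\beta_U$ comes from any disc in $U$.

\section{The $K$-theory of $B_X$}

Two units $(x,n)$ and $(y,m)$ of $\Gamma_X$ lie in the same orbit exactly when $R^n(x)=R^m(y)$ and the valencies agree. We label the orbit of $(x,n)$ by
$$
s=(z,e)=\left(R^n(x),\val(R^n,x)\right),
$$
and let $S_X$ be the set of orbits. The orbit is \emph{singular} when $e\geq2$. The derivative identifies each of its isotropy groups with the group $\mu_e$ of $e$-th roots of unity. Each orbit meets each $X\times\{n\}$ in a finite set, and so does the union of all singular orbits. These sets are therefore closed and discrete, and there is an extension
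\begin{equation}\label{reg}
0\longrightarrow B_X^{\rm reg}\longrightarrow B_X\longrightarrow\bigoplus_{s=(z,e)\text{ singular}}C^*(\mu_e)\otimes\K(l^2(s))\longrightarrow0 .
\end{equation}
Every non-singular orbit meets $X\times\{0\}$ exactly once, so $C_0(X)$ is a full corner of $B^{\rm reg}_X$. It follows that $B_X$ is of type I, and hence that $C^*_r(X)$ is nuclear and satisfies the UCT. The quotient in \eqref{reg} has trivial $K_1$, so $K^0(X)$ is a subgroup of $K_0(B_X)$.

Let $\RR_e=K_0(C^*(\mu_e))\simeq\Z^e$, and let $\rho_e\in\RR_e$ be the class of the unit. Let $\dim:\RR_e\to\Z$ take the value $1$ on the minimal projections. When $e$ divides $e'$, the inclusion $\mu_e\subseteq\mu_{e'}$ induces an injection $\Ind:\RR_e\to\RR_{e'}$, which sends $\rho_e$ to $\rho_{e'}$ and multiplies $\dim$ by $e'/e$. Restriction to the orbits gives a homomorphism
$$
\ev:K_0(B_X)\to\prod_{(z,e)\in S_X}\RR_e .
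$$
The map $\phi$ sends the orbit $s=(z,e)$ into the orbit $\phi(s)=(R(z),e\,e_z)$, and it is the inclusion on isotropy groups. The pre-image of an orbit is a finite union of orbits. Therefore $\ev$ is equivariant when the target is given the endomorphism
\begin{equation}\label{phi}
(\phi\xi)_t=\sum_{\phi(s)=t}\Ind\xi_s .
\end{equation}
Let $\DD_X$ be the subgroup of finitely supported families.

Suppose now that $X$ is totally invariant. For a family $\xi$ with only finitely many non-zero singular coordinates, define
$$
(\rk\xi)(z)=\sum_e\dim\xi_{(z,e)},\qquad z\in X .
$$
Let $M_X$ be the group of those families for which $\rk\xi$ is continuous, and let $M^0_X\subseteq\DD_X$ be the subgroup where $\rk\xi=0$. By \eqref{phi} we have $\rk\circ\,\phi=L\circ\rk$, where
$$
(Lf)(z)=\sum_{R(x)=z}e_xf(x).
$$
Note that $L$ preserves continuity. For $f\in C(X,\Z)$ let $\hat f\in M_X$ have the coordinate $f(z)$ at $(z,1)$ and no singular coordinates. This gives a decomposition $M_X=C(X,\Z)\oplus M^0_X$, in which
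\begin{equation}\label{hat}
\phi(\hat f)=\widehat{Lf}+\sum_{c\in\crt\cap X}f(c)\,\delta_c .
\end{equation}
Here $\delta_c\in M^0_X$ has two non-zero coordinates: $\rho_{e_c}$ at $(R(c),e_c)$ and $-e_c$ at $(R(c),1)$.

\begin{lemma}\label{K0B}
We have $K_1(B_{\C})=0$, and $(\chi,\ev):K_0(B_{\C})\to\Z\oplus M_{\C}$ is an isomorphism. It turns $\phi$ into $\id\oplus\,\phi$ and sends the class of $1_{\C\times\{0\}}$ to $(1,\hat1)$. When $J\neq\C$, the map $\ev:K_0(B_J)\to M_J$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $X$ be $\C$ or $J$. The characteristic functions of the sets $X\times\{0,\dots,l\}$ form an approximate unit, so $K_0(B_X)$ is generated by projections $q$ in matrices over the corresponding corners. Let $t$ be the continuous function on $X\times\mathbb N$ obtained by restricting the matrix trace of $q$ to the unit space. Then $\dim\ev_s[q]=e\sum_{u\in s}t(u)$ for $s=(z,e)$. Hence $\rk\ev[q]=\sum_{n\leq l}L^n\left(t(\cdot,n)\right)$ is continuous. Together with \eqref{reg} this shows that $\ev$ maps into $M_X$.

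Since $K^1(\C)=0$, the extension \eqref{reg} shows that $K_1(B_{\C})=0$ and that every finitely supported family of singular coordinates comes from $K_0(B_{\C})$. By restriction the latter also holds for $J$. An element of $M_X$ without singular coordinates is of the form $\hat f$, and comes from $K^0(X)$. Thus $\ev$ is onto $M_X$. By \eqref{reg} its kernel is the kernel of the rank map $K^0(X)\to C(X,\Z)$. This is zero for a proper compact subset of the sphere, and $\Z\beta$ for the sphere. Lemma \ref{dolbeault} gives the rest.
\end{proof}

In the next two lemmas $F\neq\emptyset$. Let $\Z[\pi_0F]=K^0(F)$ be the free abelian group on the elements $\beta_U$, where $U$ runs over the Fatou components.

\begin{lemma}\label{KBF}
There is a $\phi$-equivariant exact sequence
$$
0\longrightarrow\Z[\pi_0F]\longrightarrow K_0(B_F)\overset{\ev}{\longrightarrow}M^0_F\longrightarrow0,
$$
in which $\phi(\beta_U)=\beta_{R(U)}$. Moreover, there are equivariant isomorphisms
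$$
K_1(B_J)\simeq\ker\left(\Z[\pi_0F]\to\Z\right),\qquad K_1(B_F)\simeq C(J,\Z)/\Z .
$$
The map to $\Z$ is the sum of the coefficients, and $\phi$ acts as $L$ on the last group.
\end{lemma}
\begin{proof}
We use the six-term sequence of $0\to B_F\to B_{\C}\to B_J\to0$ and Lemma \ref{K0B}. An element of $K_0(B_{\C})$ comes from $K_0(B_F)$ exactly when its coordinates over $J$ vanish. Its rank is constant, and is then zero. Thus $\ev(K_0(B_F))=M^0_F$, and the kernel of $\ev$ is $K^0(F)$ by \eqref{reg}. Choose a disc $D\subseteq U$ on which $R$ is injective. Then $R$ defines an orientation preserving bisection of $\Gamma_F$ between $D\times\{1\}$ and $R(D)\times\{0\}$, whence $\phi(\beta_U)=\beta_{R(U)}$.

Since $K_1(B_{\C})=0$, the group $K_1(B_J)$ is the kernel of $K_0(B_F)\to K_0(B_{\C})$. This kernel lies in $\ker\ev=\Z[\pi_0F]$, where the map is $\beta_U\mapsto\beta$. Similarly $K_1(B_F)$ is the cokernel of $M_{\C}\to M_J$, and the image of that map consists of the families of constant rank.
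\end{proof}

For the $i$-th cycle of Herman rings, of length $p$, choose an oriented $R^p$-invariant circle $\gamma$ in one of the rings. For $x\in J$ let $H_i(x)$ be the number of $j\in\{0,\dots,p-1\}$ such that $x$ lies to the left of $R^j(\gamma)$. Set
$$
P=\left\{f\in C(J,\Z):\ Lf-f\text{ is constant}\right\}.
$$
The computations in the next lemma are those of Hume \cite{Hu}. We include a short proof.

\begin{lemma}\label{fatou}
{\rm a)} $K_1(B_J)^\phi\simeq\Z^{N-1}$ and $K_1(B_J)_\phi\simeq\Z^{N-1}\oplus\Z_\omega$.

{\rm b)} The kernel and cokernel of $1-L$ on $C(J,\Z)/\Z$ are both isomorphic to $\Z^h$, and $1,H_1,\dots,H_h$ is a basis of $P$.
\end{lemma}
\begin{proof}
a) By Sullivan's theorem every component is eventually periodic. So $\Z[\pi_0F]^\phi$ has a basis consisting of the sums over the $N$ cycles, and $\Z[\pi_0F]_\phi$ has a basis consisting of one $\beta_U$ from each cycle. The snake lemma gives the exact sequence
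$$
0\to K_1(B_J)^\phi\to\Z^N\xrightarrow{(p_1,\dots,p_N)}\Z\to K_1(B_J)_\phi\to\Z^N\xrightarrow{(1,\dots,1)}\Z\to0 .
$$

b) By Alexander duality, winding numbers identify the homology group $\mathrm H_1(F)=\bigoplus_U\mathrm H_1(U)$ with $C(J,\Z)/\Z$. By the argument principle, $R_*$ corresponds to $L$. Every closed curve in $F$ is mapped by some iterate into a small disc around an attracting point, a parabolic petal, a Siegel disc or a Herman ring. Hence $R_*$ is locally nilpotent modulo the sum of the groups $\mathrm H_1(U)\simeq\Z$ of the Herman rings. On that sum $R_*$ permutes the basis of classes $[R^j\gamma]$, with $h$ cycles. The sum over the $i$-th cycle corresponds to $H_i$.
\end{proof}

\section{The $K$-theory of $C^*_r(R)$, $C^*_r(J)$ and $C^*_r(F)$}\label{Ktheory}

\subsection{The contribution of the critical orbits}
Let $X$ be totally invariant, and let $Z_X$ be the free abelian group on the restricted orbits in $X$. Write $[x]$ for the generator $\Ro(x)$ and put
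$$
\epsilon_x=[x]-e_x[R(x)] .
$$
This is zero unless $x$ is critical. Let $\Lambda_X\subseteq Z_X$ be the subgroup generated by the $\epsilon_c$, $c\in\crt\cap X$, and let $\theta_X$ be their sum. We define $m_X$ to be the largest integer dividing $\theta_X$ in $\Lambda_X$, with $m_X=0$ when $\theta_X=0$.

Let $O$ be a grand orbit on which $v$ is finite. Then $[x]\mapsto v(x)$ identifies $Z_O/\Lambda_O$ with $\Z$, because $[x]\equiv v(x)[x_0]$ modulo $\Lambda_O$ for any $x_0\in O$ with $v(x_0)=1$. Deleting the coordinate $[x_0]$ therefore identifies $\Lambda_O$ with the free abelian group on the critical restricted orbits in $O$. In particular $\Lambda_J\simeq\Z^\nu$, where $\nu$ is the number of critical restricted orbits $a\subseteq J$, and $m_J$ is the greatest common divisor of the $\nu$ numbers
$$
\#(a\cap\crt)-\sum_{c\in\crt,\ R(c)\in a}e_c .
$$

\begin{lemma}\label{W}
{\rm a)} The group $(M^0_X)^\phi$ is free of rank $V'_X$.

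{\rm b)} The group $W_X=(M^0_X)_\phi$ is free of rank $V_X$. It contains $\Lambda_X$ as a direct summand, with $\epsilon_c$ equal to the class of $\delta_c$.

{\rm c)} The maps $W_J\to(\DD_E)_\phi$ and $(M^0_J)^\phi\to(\DD_E)^\phi$ induced by restriction are surjective.
\end{lemma}
\begin{proof}
Let $\Z[X]$ be the group of finitely supported functions, with $\phi=L$. We apply the snake lemma to
\begin{equation}\label{MD}
0\longrightarrow M^0_X\longrightarrow\DD_X\overset{\rk}{\longrightarrow}\Z[X]\longrightarrow0 .
\end{equation}
For $a=\Ro(x)$ put $\mu(a)=\bigcup_n\mu_{\val(R^n,x)}$ and
$$
\RR(a)=K_0(C^*(\mu(a)))=C\big(\widehat{\mu(a)},\Z\big).
$$
This is a free group of rank $v(a)$, and its quotient by the class of the unit is also free. Say that the orbit $s\in S_X$ of $(x,n)$ lies over $\Ro(x)$. Two elements of $S_X$ lie over the same restricted orbit exactly when their forward orbits under $\phi$ meet.

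a) The support $Y$ of an element of $(\DD_X)^\phi$ is finite and satisfies $Y\subseteq\phi(Y)$, so it is a union of cycles. Along a cycle of $S_X$ the number $e$ is constant and $\Ind$ is the identity. There is one cycle over each pre-periodic $a$ with $v(a)<\infty$, and there are no others. Hence $(\DD_X)^\phi$ is the sum of the groups $\RR(a)$ over these $a$. The subgroup $(M^0_X)^\phi$ is defined by the equations
\begin{equation}\label{dimzero}
\sum_{a\subseteq O}\dim\xi_a=0,
\end{equation}
one for each grand orbit $O$. They determine the coordinates with $v(a)=1$ from the others, which proves a).

b) The inclusions $\mu_e\subseteq\mu(a)$ induce a surjection $(\DD_X)_\phi\to\bigoplus_a\RR(a)$, the sum being over all restricted orbits in $X$. It is injective: modulo the range of $1-\phi$ a family over $a$ can be moved to a single $s$, and $\RR_e\to\RR(a)$ is injective. We regard $Z_X$ as the subgroup of $\bigoplus_a\RR(a)$ spanned by the classes of the units.

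The group $\Z[X]_\phi$ is generated by the points of $X$, with the relations $x=e_xR(x)$. These relations identify points in the same restricted orbit, so $\Z[X]_\phi=Z_X/\Lambda_X$. The map $\bigoplus_a\RR(a)\to Z_X/\Lambda_X$ induced by $\rk$ is the quotient map on $Z_X$.

An element of $\Z[X]^\phi$ is a combination of characteristic functions of cycles without critical points. Placing it on the orbits $(z,1)$ lifts it to $(\DD_X)^\phi$. The connecting map of \eqref{MD} is therefore zero, and
$$
W_X=\ker\Big(\bigoplus_a\RR(a)\to Z_X/\Lambda_X\Big).
$$
It follows that $W_X\cap Z_X=\Lambda_X$, and that $W_X/\Lambda_X\simeq\big(\bigoplus_a\RR(a)\big)/Z_X$ is free of rank $\sum_a(v(a)-1)$. If this rank is finite, then the rank of $\Lambda_X$ is the number of critical restricted orbits in $X$. So $W_X$ has rank $V_X$ in either case. Finally, $(R(c),e_c)$ lies over $\Ro(c)$ and $(R(c),1)$ lies over $\Ro(R(c))$. Thus the class of $\delta_c$ is $\epsilon_c$.

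c) When $v$ is finite on $X$, as it is on $J$, the equations defining $W_X$ are again \eqref{dimzero}. Both maps in c) are the projections to the coordinates $a\subseteq E$. A grand orbit in $J$ is infinite, so it contains a restricted orbit $b$ disjoint from $E$. Since $\dim:\RR(b)\to\Z$ is onto, any coordinates over $E$ can be completed to a solution of \eqref{dimzero}.
\end{proof}

\subsection{The formulas}
When $F\neq\emptyset$, define
$$
\Delta:P\to\Z\oplus\Lambda_J,\qquad \Delta(f)=\Big(Lf-f,\ \sum_{c\in\crt\cap J}f(c)\,\epsilon_c\Big).
$$
In the bases described above this is an integer matrix with $1+\nu$ rows and $1+h$ columns. Its first column is $\Delta(1)=(d-1,\theta_J)$.

\begin{thm}\label{mainK}
Let $R$ be a rational map of degree $d\geq2$.
\begin{enumerate}
\item[a)] We have
$$
K_0(C^*_r(R))\simeq\Z\oplus\Z^{V_{\C}}\oplus\Z_{g_{\C}},\qquad K_1(C^*_r(R))\simeq\Z^{1+V'_{\C}},
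$$
and $[1]=(1,0,0)$.
\item[b)] If $F\neq\emptyset$, then
\begin{align*}
K_0(C^*_r(J))&\simeq\coker\Delta\oplus\Z^{N-1+h+V_J-\nu},\\
K_1(C^*_r(J))&\simeq\ker\Delta\oplus\Z^{N-1+V'_J}\oplus\Z_\omega,
\end{align*}
and $[1]$ is the class of $(1,0)$ in $\coker\Delta$.
\item[c)] We have $K_0(C^*_r(F))\simeq\Z^{N+h+V_F}$ and $K_1(C^*_r(F))\simeq\Z^{N+h+V'_F}$.
\end{enumerate}
\end{thm}
\begin{proof}
a) Here $M_{\C}=\Z\hat1\oplus M^0_{\C}$, and $(\phi-1)\hat1=(d-1)\hat1+\sum_c\delta_c$ by \eqref{hat}. Lemmas \ref{PV}, \ref{K0B} and \ref{W} give
\begin{equation}\label{KR}
K_0(C^*_r(R))=\Z\oplus\frac{\Z\oplus W_{\C}}{\Z(d-1,\theta_{\C})},\qquad K_1(C^*_r(R))=\Z\oplus(M^0_{\C})^\phi,
\end{equation}
with $[1]=(1,[1,0])$. As $\Lambda_{\C}$ is a summand of the free group $W_{\C}$, the quotient in \eqref{KR} is $\Z^{V_{\C}}\oplus\Z_{g_{\C}}$. The unit generates a complement to it.

b) We have $K_0(B_J)=C(J,\Z)\oplus M^0_J$. The pre-image of $\Z\oplus M^0_J$ under $\phi-1$ is $P\oplus M^0_J$, and on this pre-image
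$$
(\phi-1)(f,\xi)=\Big(Lf-f,\ \sum_cf(c)\delta_c+(\phi-1)\xi\Big).
$$
Let $\Delta'$ be $\Delta$ regarded as a map into $\Z\oplus W_J$. Using Lemma \ref{fatou} b) we obtain exact sequences
\begin{gather*}
0\to(M^0_J)^\phi\to K_0(B_J)^\phi\to\ker\Delta\to0,\\
0\to\coker\Delta'\to K_0(B_J)_\phi\to\Z^h\to0 .
\end{gather*}
By Lemma \ref{W}, $\coker\Delta'\simeq\coker\Delta\oplus\Z^{V_J-\nu}$. These two sequences and those of Lemma \ref{PV} have free quotients, so they split. Now insert Lemma \ref{fatou} a). The unit is represented by $\hat1$.

c) We may assume $F\ne\emptyset$. The homomorphisms $\chi$ of the summands $B_{\Omega_i}$ give a $\phi$-invariant map $K_0(B_F)\to\Z^N$, which induces an isomorphism $\Z[\pi_0F]_\phi\to\Z^N$. The connecting map $(M^0_F)^\phi\to\Z[\pi_0F]_\phi$ of the sequence in Lemma \ref{KBF} is therefore zero. Hence $K_0(B_F)_\phi=\Z^N\oplus W_F$ and $K_0(B_F)^\phi\simeq\Z^{N+V'_F}$. By Lemmas \ref{KBF} and \ref{fatou}, $K_1(B_F)^\phi\simeq K_1(B_F)_\phi\simeq\Z^h$. Apply Lemma \ref{PV}.
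\end{proof}

When $h=0$ the proof shows that, for each stable region $\Omega$, the maps $\chi$ and $\ev$ identify
\begin{equation}\label{KOmega}
K_0(C^*_r(\Omega))=\Z\oplus W_\Omega .
\end{equation}
In these coordinates the inclusion into $C^*_r(R)$ induces $(t,w)\mapsto(t,[0,w])$ in \eqref{KR}.

\begin{cor}\label{noherman}
If $F\neq\emptyset$ and there are no Herman rings, then
$$
K_0(C^*_r(J))\simeq\Z^{N-1+V_J}\oplus\Z_{g_J},\qquad K_1(C^*_r(J))\simeq\Z^{N-1+V'_J}\oplus\Z_\omega,
$$
and $[1]=\left((m_J/g_J,0,\dots,0),1\right)$.
\end{cor}
\begin{proof}
Here $P=\Z$ and $\Delta$ is injective. If $m_J=0$, the unit generates a summand $\Z_{d-1}$. Otherwise it is the class of $(1,0)$ in a summand $\Z^2/\Z(d-1,m_J)$. Write $(d-1,m_J)=g_J(a,b)$ and choose integers with $ay-bx=1$. After adding a multiple of $(a,b)$ to $(x,y)$ we may assume that $y$ is prime to $g_J$. Then $y(a,b)$ generates the torsion subgroup, $-(x,y)$ generates a free complement, and $(1,0)=y(a,b)-b(x,y)$.
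\end{proof}

\section{The structure of $C^*_r(J)$}\label{Julia}

\subsection{The extension over the exposed points}

\begin{lemma}\label{onto}
The map $K_i(C^*_r(J))\to K_i(C^*_r(E))$ is surjective for $i=0,1$.
\end{lemma}
\begin{proof}
The groupoid $\Gamma_E$ is discrete, so $K_0(B_E)=\DD_E$ and $K_1(B_E)=0$. By Lemma \ref{K0B}, $M^0_J$ is a $\phi$-invariant subgroup of $K_0(B_J)$, also when $J=\C$. Combine Lemma \ref{W} c) with the naturality in Lemma \ref{PV}.
\end{proof}

We recall what is needed from extension theory. An extension $A$ with stable ideal $I$ is \emph{purely large} when, for each $x\in A\setminus I$, the algebra $\overline{xIx^*}$ contains a stable subalgebra which is full in $I$. Suppose that $A$ is separable and $A/I$ nuclear. A purely large unital extension absorbs every unitally split extension, by Theorem 6 of \cite{EK}. A purely large extension with non-unital quotient absorbs every split extension, by Theorem 2.1 of \cite{Ga}. In both cases the equivalence is implemented by a unitary in the multiplier algebra $M(I)$.

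Let $I$ be a non-unital Kirchberg algebra. Then $I$ is stable (\cite{Ro3}), and every essential extension by $I$ is purely large. The corona algebra $Q(I)=M(I)/I$ is simple and purely infinite (\cite{Ro1}, \cite{Li}). By Cuntz's theorems, non-zero projections in $Q(I)$ with the same $K_0$-class are equivalent, and $K_1(Q(I))$ is the group of components of its unitary group. Since $K_*(M(I))=0$, the boundary maps $\partial:K_i(Q(I))\to K_{1-i}(I)$ are isomorphisms. A dot denotes the image in $Q(I)$.

Consider a unital essential extension
$$
0\longrightarrow I\longrightarrow A\overset{\pi}{\longrightarrow}D\longrightarrow0,\qquad D=\bigoplus_{j=1}^rM_{n_j}(C(X_j)),
$$
where each $X_j$ is a point or a circle. Assume that $\pi_*$ is surjective on $K_0$ and $K_1$. Put $n=\gcd(n_1,\dots,n_r)$. For a right inverse $\sigma$ of $\pi_*$ on $K_0$, the class
$$
\xi(A)=[1_A]-\sigma[1_D]\ \in\ K_0(I)/nK_0(I)
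$$
does not depend on $\sigma$.

\begin{lemma}\label{ext}
The extension splits, and it splits unitally if and only if $\xi(A)=0$. If $A'$ is another such extension with the same $I$ and $D$, and $\xi(A')=\xi(A)$, then $A'\simeq A$.
\end{lemma}
\begin{proof}
Let $\tau:D\to Q(I)$ be the Busby invariant. It is unital and injective, and $\tau_*=0$ because the boundary maps of the extension vanish. Let $e^j_{ik}$ be the matrix units of $D$. Since $[\tau(e^j_{11})]=0=[1]$, there are isometries $t^j_i\in Q(I)$ with $\tau(e^j_{ik})=t^j_it^{j*}_k$. When $X_j=\mathbb T$, the unitary $t_1^{j*}\tau(ze^j_{11})t^j_1$ has trivial $K_1$-class and lifts to a unitary $U_j\in M(I)$. Choose isometries $T^j_i\in M(I)$ whose range projections have sum $1$. Define a unital $*$-homomorphism $s:D\to M(I)$ by
$$
s(e^j_{ik})=T^j_iT^{j*}_k,\qquad s(ze^j_{11})=T^j_1U_jT^{j*}_1 .
$$
Then $\tau=\Ad w\circ\dot s$, where $w=\sum_{i,j}t^j_i\dot T^{j*}_i$ is unitary.

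Write $I=I_0\otimes\K$ with $I_0\simeq I$, and choose a projection $q\in I_0$ with $[q]=-\partial[w]$. If $S$ is the unilateral shift, then $q\otimes S+(1-q)\otimes1$ is an isometry with defect $q\otimes e_{11}$. Its image in $Q(I)$ has the same $K_1$-class as $w$. Multiplying it on the right by a unitary, we get an isometry $\tilde w$ lifting $w$. Now $\Ad\tilde w\circ s$ is a splitting which sends $1$ to $1-q\otimes e_{11}$. In particular $-\partial[w]$ represents $\xi(A)$.

We may replace $t^j_i$ by $t^j_iy_j$ for any unitaries $y_j\in Q(I)$, and change $U_j$ accordingly. This adds $\sum_jn_j[y_j]$ to $[w]$. Thus $-\partial[w]$ can be any representative of $\xi(A)$. If $\xi(A)=0$, we can take $[w]=0$. Then $w$ lifts to a unitary and the splitting is unital. The converse is clear.

If $\xi(A')=\xi(A)$, write $\tau'=\Ad w'\circ\dot s'$ with $[w']=[w]$. The extensions $\dot s$ and $\dot s'$ are essential and unitally split, so each absorbs the other. Hence $\dot s'=\Ad\dot u\circ\dot s$ for a unitary $u\in M(I)$. The unitary $w'\dot uw^*$ conjugates $\tau$ to $\tau'$ and has trivial $K_1$-class. A unitary lift of it conjugates $A$ onto $A'$.
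\end{proof}

The bound $\#E\leq4$ makes it possible to recover $\xi(A)$ from $D$ and the pointed group $(K_0(A),[1])$.

\begin{lemma}\label{alg}
Let $K$ be a finitely generated abelian group, $u\in K$, and $\pi,\pi':K\to\Z^r$ surjections with $\pi(u)=\pi'(u)$. Suppose that the coordinates of $\pi(u)$ have greatest common divisor $n\in\{1,2,3,4\}$. There is an automorphism $\alpha$ of $K$ with $\alpha(u)=u$ and $\pi'\circ\alpha=\pi$.
\end{lemma}
\begin{proof}
Split off the torsion subgroup and let $\alpha$ be the identity on it. Replace the free component of $u$ by the primitive vector of which it is a multiple; this replaces $n$ by a divisor. So we may assume that $K$ is free and $u$ primitive. If $\ker\pi=0$, take $\alpha=\pi'^{-1}\circ\pi$.

Otherwise choose a section of $\pi$ and write $K=\ker\pi\oplus\Z^r$ and $u=(ky,\pi(u))$, with $y$ primitive and $k\in\Z$. Then $k$ is prime to $n$, so $k\equiv\pm1\pmod n$. Changing the section adds an arbitrary element of $n\ker\pi$ to $ky$. We may therefore assume that the component of $u$ in $\ker\pi$ is primitive. Do the same for $\pi'$, and choose an isomorphism $\ker\pi\to\ker\pi'$ matching the two components. Its sum with the identity of $\Z^r$ is the required $\alpha$.
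\end{proof}

\subsection{The classification}

\begin{thm}\label{mainJ}
Let $R$ and $R'$ be rational maps of degree at least two.
\begin{enumerate}
\item[a)] The extension \eqref{JE} splits. If $E\neq\emptyset$, it splits unitally if and only if $[1]\in nK_0(C^*_r(J))$, where $n$ is the greatest common divisor of the sizes of the restricted orbits in $E$.
\item[b)] Suppose $E\neq\emptyset$. Let $r_0$ be the sum of $v(a)$ over the restricted orbits $a\subseteq E$, and $r_1$ the sum over the pre-periodic ones. Then $C^*_r(J\setminus E)$ is the stable UCT Kirchberg algebra determined by
$$
K_i(C^*_r(J\setminus E))\oplus\Z^{r_i}\simeq K_i(C^*_r(J)),\qquad i=0,1 .
$$
\item[c)] $C^*_r(J)\simeq C^*_r(J')$ if and only if $C^*_r(E)\simeq C^*_r(E')$ and the triples $(K_0,[1],K_1)$ of $C^*_r(J)$ and $C^*_r(J')$, given by Theorem \ref{mainK}, are isomorphic.
\end{enumerate}
\end{thm}
\begin{proof}
Put $A=C^*_r(J)$, $I=C^*_r(J\setminus E)$ and $D=C^*_r(E)$. The ideal $I$ is essential because $J\setminus E$ is dense in $J$. When $E\neq\emptyset$ it is therefore non-unital, and Lemma \ref{ext} applies by Lemma \ref{onto}. Since $[1_D]$ is divisible by $n$ and $K_0(I)$ is a summand of $K_0(A)$, we have $\xi(A)=0$ exactly when $[1_A]\in nK_0(A)$. This proves a). The groups $K_i(A)$ are finitely generated and $K_i(D)=\Z^{r_i}$, so b) follows from the Kirchberg--Phillips theorem.

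The conditions in c) are necessary because $I$ is the smallest non-zero ideal of $A$. When $E=\emptyset$ they are sufficient by the Kirchberg--Phillips theorem. When $E\neq\emptyset$, identify $D'$ with $D$. Lemma \ref{alg} gives an isomorphism $K_0(A)\to K_0(A')$ which preserves the unit and commutes with the maps to $K_0(D)$. Its restriction $K_0(I)\to K_0(I')$ carries $\xi(A)$ to $\xi(A')$. By b), $K_1(I)\simeq K_1(I')$, so this restriction is induced by an isomorphism $I\to I'$. Now Lemma \ref{ext} gives $A\simeq A'$.
\end{proof}

By Corollary \ref{noherman}, for maps with non-empty Fatou set and no Herman rings the five numbers $N+V_J$, $N+V'_J$, $m_J$, $g_J$, $\omega$ and the algebra $C^*_r(E)$ form a complete invariant of $C^*_r(J)$. This includes all polynomials.

For $z^2+c$ there is at most one bounded cycle of Fatou components, and $E\neq\emptyset$ only when $c=-2$ (\cite{Th2}). We get the following table, in which $e_1$ is a basis vector.
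$$
\begin{array}{l|ccc}
 & K_0&[1]&K_1\\ \hline
0\text{ escapes to }\infty&0&0&0\\
0\text{ lies in a bounded Fatou component}&\Z&0&\Z\\
0\in J\text{, and there is a Siegel disc}&\Z^3&e_1&\Z\\
0\in J\text{ is not pre-periodic, no Siegel disc}&\Z^2&e_1&0\\
0\in J\text{ is pre-periodic}&\Z^2&e_1&\Z^2
\end{array}
$$
Each of the first four rows is one isomorphism class. The last row contains two, since the algebra for $c=-2$ is not simple. That algebra is a split extension of $M_2(C(\mathbb T))$ by the stable Kirchberg algebra with $K_0=K_1=\Z$, and it has no unital splitting.

Critical orbit relations can produce torsion. The Latt\`es map given by doubling on a torus has $d=4$ and $J=\C$. Its six critical points lie in one restricted orbit, so $V_J=V'_J=2$ and $m_J=6$. Hence $K_0=\Z^3\oplus\Z_3$ and $K_1=\Z^3$. Here $C^*_r(E)=M_4(C(\mathbb T))$, and the ideal has $K_0=\Z^2\oplus\Z_3$ and $K_1=\Z^2$.

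Finally, let $\mathcal O_R$ be the Kajiwara--Watatani algebra of $J$. For $F\neq\emptyset$, Hume's formulas for $K_*(\mathcal O_R)$ (Theorem 3 of \cite{Hu}) are obtained from Theorem \ref{mainK} b) by treating the $\epsilon_c$ as free generators and omitting $V_J-\nu$ and $V'_J$. For $F=\emptyset$ he finds $K_0=\Z^{1+\#\crt}$ and $K_1=\Z$. If the critical points in $J$ lie in different grand orbits, then the $\epsilon_c$ are a basis of $\Lambda_J$, and in both cases
$$
K_0(C^*_r(J))\simeq K_0(\mathcal O_R)\oplus\Z^{\sum(e_c-1)},\qquad K_1(C^*_r(J))\simeq K_1(\mathcal O_R)\oplus\Z^{V'_J},
$$
the sum being over $\crt\cap J$. For such maps the two algebras are isomorphic exactly when $J$ contains no critical point.

\section{The structure of $C^*_r(R)$}

In this section $A=C^*_r(R)$, $I=C^*_r(F)$ and $Q=C^*_r(J)$. We denote the maps in \eqref{JF} by $\iota$ and $\pi$, and write $\mathcal A,\mathcal I,\mathcal Q$ for the tensor products of $A,I,Q$ with $\K$.

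\subsection{The Julia--Fatou extension}

\begin{lemma}\label{large}
Assume that $F\neq\emptyset$ and that no point of $\C$ is exposed. Then $1\in A$ is properly infinite, and for every positive $a\in A\setminus I$ there is $b\in A$ with $b^*ab=1$. Consequently $I$ is the only maximal ideal of $A$, and $0\to\mathcal I\to\mathcal A\to\mathcal Q\to0$ is an absorbing extension.
\end{lemma}
\begin{proof}
The accumulation points of a restricted orbit form a non-empty closed set, which is totally invariant by Theorem \ref{thomsen}. It is infinite since no point is exposed, and so it contains $J$.

Let $U$ be an open set meeting $J$, and let $q\in U$ be a repelling periodic point. Choose a disc $D\subseteq U$ around $q$ and an inverse branch $\zeta:D\to D$ of an iterate of $R$ such that $\zeta^n\to q$ uniformly. There is a local transfer $\eta$ with $\eta(q)\in D\setminus\{q\}$. For large $n$ the local transfers $\zeta^n$ and $\eta\circ\zeta^n$ map $D$ onto disjoint subsets of $D$. By composing them we get arbitrarily many local transfers $D\to D$ with disjoint ranges.

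Every restricted orbit meets $D$, so $\C$ is covered by the sources of finitely many bisections with ranges in $D$. Composing with the transfers just found, we obtain two such finite families in which all the ranges are disjoint. For each family choose functions $f_i$ supported in the bisections with $\sum f_i^*f_i=1$, and form $\sum f_i$. This gives two isometries in $A$ with orthogonal ranges, so $1$ is properly infinite. Either isometry $s$ satisfies $fs=0$ whenever $f\in C(\C)$ vanishes on $U$.

Let $a\in A\setminus I$ be positive. As $Q$ is simple and purely infinite, $c^*ac=1+y$ for some $c\in A$ and $y\in I$. Choose a real $f\in C_c(F)$ with $\|(1-f)y\|<1$, and let $s$ be as above for $U=\C\setminus\operatorname{supp}f$. Then $\|s^*ys\|<1$. So $s^*c^*acs$ is invertible, which gives $b$.

If $x\in\mathcal A\setminus\mathcal I$, some diagonal entry of $x^*x$ is outside $I$. Hence there is $b\in\mathcal A$ such that $t=xb$ satisfies $t^*t=1\otimes e_{11}$. Then $t\mathcal It^*\subseteq x\mathcal Ix^*$ is a copy of $I$ which is full in $\mathcal I$. If $s_1,s_2,\dots\in A$ are isometries with orthogonal ranges, the sets $s_iIs_j^*$ generate a full stable subalgebra of $I$. Thus the stabilised extension is purely large, and it is absorbing by \cite{Ga}.
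\end{proof}

\begin{prop}\label{reduction}
Let $R$ and $R'$ have non-empty Fatou sets, no exposed points and no Herman rings. Then $A\simeq A'$ if and only if there are isomorphisms $\alpha:\mathcal I\to\mathcal I'$ and $\gamma:K_*(A)\to K_*(A')$ with $\gamma\iota_*=\iota'_*\alpha_*$ and $\gamma[1]=[1]$.
\end{prop}
\begin{proof}
Necessity follows from Lemma \ref{large}. For the converse, lift $\gamma$ to a $KK$-equivalence by the UCT. Since $K_*(I)$ is free by Theorem \ref{mainK}, the identity $\gamma\iota_*=\iota'_*\alpha_*$ holds in $KK(I,A')$. The two extensions are semi-split, and give exact triangles in the triangulated category $KK$ (\cite{MN}). We can therefore complete $\alpha$ and $\gamma$ to an isomorphism of triangles by a $KK$-equivalence $\delta\in KK(Q,Q')$. By the Kirchberg--Phillips theorem, $\delta$ is the class of an isomorphism $\mathcal Q\to\mathcal Q'$.

When ideals and quotients are identified by $\alpha$ and $\delta$, the stabilised extensions have the same class in $\operatorname{Ext}(\mathcal Q,\mathcal I)$. Both are absorbing, so they are unitarily equivalent. We obtain an isomorphism $\Phi:\mathcal A\to\mathcal A'$ with $\Phi_*\iota_*=\gamma\iota_*$ and $\pi'_*\Phi_*=\pi'_*\gamma$.

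It remains to correct $\Phi$ on the unit. The endomorphism $\Phi_*^{-1}\gamma-1$ of $K_0(A)$ vanishes on $\iota_*K_0(I)$ and takes values in $\iota_*K_0(I)$. This subgroup is free, being isomorphic to $\Z\oplus W_F$ by \eqref{KOmega}. Also $\pi_*K_0(A)$ is a summand of $K_0(Q)$, because $K_1(I)$ is free. Hence
$$
\Phi_*^{-1}\gamma=1+\iota_*x\pi_*
$$
on $K_0(A)$, for some homomorphism $x:K_0(Q)\to K_0(I)$.

By the UCT, $x$ is induced by a Cuntz pair $\sigma_\pm:\mathcal Q\to M(\mathcal I)$. Let $\sigma=\bigoplus_{n\in\Z}\sigma_n$, where $\sigma_n=\sigma_+$ for $n<0$ and $\sigma_n=\sigma_-$ for $n\geq0$, and let $u$ be the bilateral shift. Since $\mathcal I$ is stable we can regard $\sigma$ as a map into $M(\mathcal I)$. Then $(\Ad u\circ\sigma,\sigma)$ is a Cuntz pair which also induces $x$. Put
$$
j(a)=a\oplus\sigma(\pi(a)),\qquad \mathcal E=j(\mathcal A)+M_2(\mathcal I).
$$
The map $j:\mathcal A\to\mathcal E$ is an isomorphism on $K$-theory by the five lemma. Comparing $\Ad(1\oplus u)\circ j$ with $j$ shows that the automorphism $\Ad(1\oplus u)$ of $\mathcal E$ induces $1+\iota_*x\pi_*$ on $K_0$. By absorption, $\mathcal E\simeq\mathcal A$ through an isomorphism inducing the identity on $\mathcal Q$ and on $K_0(\mathcal I)$. So $\mathcal A$ has an automorphism inducing $1+\iota_*x\pi_*$.

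After composing with it we have $\Phi_*=\gamma$ on $K_0$. Then $\Phi(1\otimes e_{11})$ and $1\otimes e_{11}$ are full, properly infinite projections in $\mathcal A'$ with the same class. They are equivalent by Proposition 4.1.4 of \cite{Ro3}, and so $A\simeq A'$.
\end{proof}

\subsection{Generic maps}
Let $R$ be generic. Then no point is exposed. Indeed, the restricted orbit of a critical point contains its backward orbit, which is infinite. If $v(x)=1$ and $x$ is not pre-periodic, $\Ro(x)$ contains the forward orbit of $x$. If $x$ is pre-periodic, its grand orbit has no critical points, so it is infinite and equal to $\Ro(x)$.

By \eqref{dimzero}, the coordinates at the critical restricted orbits give
$$
W_X=\bigoplus_{c\in\crt\cap X}\RR_2,\qquad\theta_X=(\rho_2,\dots,\rho_2),
$$
and $V'_X=0$. Let $\Omega$ be a stable region of period $p$ containing $n$ critical points; note that $n\geq1$. Then
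\begin{equation}\label{coord}
K_0(C^*_r(\Omega))=K_0(\widetilde B_\Omega)_\phi=\Z\oplus\RR_2^n,\qquad K_1(C^*_r(\Omega))=K_0(\widetilde B_\Omega)^\phi=\Z .
\end{equation}
The first coordinate on $K_0$ is $\chi$. The coordinate indexed by $c$ is induced by restriction to the closed discrete orbit $\Ro(c)\subseteq\Omega$, whose algebra is $C^*(\mu_2)\otimes\K$. The generator of $K_1$ is the sum of the $\beta_U$ over the cycle, so the coordinate on $K_1$ is $\chi/p$. In particular, the map $K_1(C^*_r(\Omega))\to K_1(A)=\Z$ is multiplication by $p$.

\begin{lemma}\label{morita}
Let $\Omega$ and $\Omega'$ be stable regions of generic maps, with the same period $p$, and let $c\mapsto c'$ be a bijection between their critical points. There is an isomorphism $C^*_r(\Omega)\otimes\K\to C^*_r(\Omega')\otimes\K$ which is the identity on $K$-theory in the coordinates \eqref{coord}.
\end{lemma}
\begin{proof}
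Let $\kappa$ be a $p$-th root of the multiplier. Put $Y=\mathbb C\times\Z_p$ and $T(z,j)=(\kappa z,j+1)$. The Koenigs coordinate extends to a holomorphic map $\psi:\Omega\to Y$ with $\psi\circ R=T\circ\psi$, which is injective near the attracting cycle. It follows that $\val(\psi,x)=v(x)\in\{1,2\}$, and that $G_\Omega$ consists of all $[x,k,\eta,y]$ with $T^k\circ\psi=\psi\circ\eta$. The critical points mark $n$ different points on the torus $\left((\mathbb C\setminus\{0\})\times\Z_p\right)/T$. Define $T'$ and $\psi'$ in the same way.

A real linear map in logarithmic coordinates gives an orientation preserving homeomorphism $f$ of $Y$ with $f\circ T'=T\circ f$. By an isotopy of the induced map of tori we can arrange that $f$ matches the marked points as prescribed and is holomorphic near them. The lifted isotopy moves points a bounded distance in the metric $|dz|/|z|$, so $f$ remains a homeomorphism of $Y$.

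Let $\Psi:\Omega\sqcup\Omega'\to Y$ be $\psi$ on $\Omega$ and $f\circ\psi'$ on $\Omega'$. Let $\mathcal L$ be the groupoid of all $[x,k,\eta,y]$ where $\eta$ is a germ of a homeomorphism with $T^k\circ\Psi=\Psi\circ\eta$. In suitable local topological coordinates $\Psi$ is $z$ or $z^2$, so $\mathcal L$ is a Hausdorff \'etale groupoid. Its reductions to $\Omega$ and $\Omega'$ are $G_\Omega$ and $G_{\Omega'}$, since the germs there are automatically holomorphic. An orbit of $\mathcal L$ is determined by a $T$-orbit and a valency. On each side the valency $1$ occurs over every $T$-orbit, and the valency $2$ exactly over the marked ones. So $C^*_r(\Omega)$ and $C^*_r(\Omega')$ are complementary full corners of $C^*_r(\mathcal L)$. By \cite{Br} there is a stable isomorphism inducing the resulting map on $K$-theory.

The set $\Ro(c)\sqcup\Ro(c')$ is a closed discrete orbit of $\mathcal L$ with isotropy $\mu_2$. Hence the coordinates in $\RR_2$ are preserved. The skew product of $\mathcal L$ links $\widetilde B_\Omega$ and $\widetilde B_{\Omega'}$ equivariantly. By naturality of the Pimsner--Voiculescu sequence it suffices to show that the isomorphism $K_0(\widetilde B_\Omega)\to K_0(\widetilde B_{\Omega'})$ preserves $\chi$.

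Choose disjoint discs around the marked points of the torus, over which $f^{-1}$ is holomorphic. Let $Y_0\subseteq Y$ be their pre-image and $\Omega_0=\psi^{-1}(Y_0)$. On $\Psi^{-1}(Y_0)$ the groupoid $\mathcal L$ acts holomorphically, so Lemma \ref{dolbeault} applies to the skew product of this reduction. Its full and reduced algebras agree, because they do on a full corner. Thus $\chi$ is preserved on the image of $K_0(\widetilde B_{\Omega_0})$.

This image is all of $K_0(\widetilde B_\Omega)$. Indeed, on the units $(x,l)$ with $v(x)=1$, the groupoid $\widetilde G_\Omega$ is the equivalence relation of the local homeomorphism $(x,l)\mapsto T^l\psi(x)$ onto $Y$. So $\widetilde B_{\Omega_0}\subseteq\widetilde B_\Omega$ are extensions of the same quotient, by ideals Morita equivalent to $C_0(Y_0)\subseteq C_0(Y)$. The set $Y_0$ is a disjoint union of discs and meets every component of $Y$. Hence $K^1(Y_0)=0$ and $K^0(Y_0)\to K^0(Y)$ is onto. The six-term sequences give the claim.
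\end{proof}

\begin{thm}\label{mainR}
Let $R$ and $R'$ be generic rational maps. Then $C^*_r(R)\simeq C^*_r(R')$ if and only if they have the same degree and there is a bijection between their attracting cycles which preserves both the period and the number of critical points attracted.
\end{thm}
\begin{proof}
Suppose that $A\simeq A'$. The degrees agree, since $K_0(A)$ has rank $4d-3$. The algebra $A$ is simple exactly when $F=\emptyset$, so we may assume that both Fatou sets are non-empty. By Lemma \ref{large} the isomorphism carries $I=\bigoplus_iC^*_r(\Omega_i)$ onto $I'$. By Proposition 5.11 of \cite{Th2}, the complement of the critical and periodic restricted orbits in $\Omega_i$ gives an ideal isomorphic to $C(\mathbb T^2)\otimes\K$. This complement is dense, so the ideal is essential in $C^*_r(\Omega_i)$. Thus $C^*_r(\Omega_i)$ is not a direct sum of two non-zero ideals, and the isomorphism matches the stable regions. By \eqref{coord}, $K_0(C^*_r(\Omega_i))$ has rank $1+2n_i$, and the image of $K_1(C^*_r(\Omega_i))$ in $K_1(A)$ has index $p_i$. So the pairs $(p_i,n_i)$ agree.

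Conversely, suppose that the data agree. If the Fatou sets are empty, apply Theorem \ref{mainK} a) and Theorem \ref{mainJ} c). Otherwise choose a bijection between the critical points which respects the matching of the stable regions. Lemma \ref{morita} gives an isomorphism $\alpha:\mathcal I\to\mathcal I'$. The bijection makes the presentations \eqref{KR} of $K_*(A)$ and $K_*(A')$ identical, including the unit. Let $\gamma$ be the resulting isomorphism. In the coordinates \eqref{coord}, the inclusion of the $i$-th region induces $(t,w)\mapsto(t,[0,w])$ on $K_0$ and multiplication by $p_i$ on $K_1$, for both maps. Hence $\gamma\iota_*=\iota'_*\alpha_*$, and Proposition \ref{reduction} gives $A\simeq A'$.
\end{proof}

\begin{thebibliography}{WWW}

\bibitem[An]{An} C. Anantharaman-Delaroche, \emph{Purely infinite $C^*$-algebras arising from dynamical systems}, Bull. Soc. Math. France 125 (1997), 199--225.

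\bibitem[Bl]{Bl} B. Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem[Br]{Br} L. G. Brown, \emph{Stable isomorphism of hereditary subalgebras of $C^*$-algebras}, Pacific J. Math. 71 (1977), 335--348.

\bibitem[De]{De} V. Deaconu, \emph{Groupoids associated with endomorphisms}, Trans. Amer. Math. Soc. 347 (1995), 1779--1786.

\bibitem[DM]{DM} V. Deaconu and P. S. Muhly, \emph{$C^*$-algebras associated with branched coverings}, Proc. Amer. Math. Soc. 129 (2001), 1077--1086.

\bibitem[ERR]{ERR} S. Eilers, G. Restorff and E. Ruiz, \emph{Classification of extensions of classifiable $C^*$-algebras}, Adv. Math. 222 (2009), 2153--2172.

\bibitem[EK]{EK} G. A. Elliott and D. Kucerovsky, \emph{An abstract Voiculescu--Brown--Douglas--Fillmore absorption theorem}, Pacific J. Math. 198 (2001), 385--409.

\bibitem[Ga]{Ga} J. Gabe, \emph{A note on nonunital absorbing extensions}, Pacific J. Math. 284 (2016), 383--393.

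\bibitem[GR]{GR} J. Gabe and E. Ruiz, \emph{The unital Ext-groups and classification of $C^*$-algebras}, arXiv:1810.10947.

\bibitem[Hu]{Hu} J. B. Hume, \emph{The $K$-theory of the $C^*$-algebras associated to rational functions}, arXiv:2307.13420.

\bibitem[KW]{KW} T. Kajiwara and Y. Watatani, \emph{$C^*$-algebras associated with complex dynamical systems}, Indiana Univ. Math. J. 54 (2005), 755--778.

\bibitem[Li]{Li} H. Lin, \emph{Simple corona $C^*$-algebras}, Proc. Amer. Math. Soc. 132 (2004), 3215--3224.

\bibitem[Ma]{Ma} R. Ma\~n\'e, \emph{On the instability of Herman rings}, Invent. Math. 81 (1985), 459--471.

\bibitem[MSS]{MSS} R. Ma\~n\'e, P. Sad and D. Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 193--217.

\bibitem[McS]{McS} C. T. McMullen and D. Sullivan, \emph{Quasiconformal homeomorphisms and dynamics III}, Adv. Math. 135 (1998), 351--395.

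\bibitem[MN]{MN} R. Meyer and R. Nest, \emph{The Baum--Connes conjecture via localisation of categories}, Topology 45 (2006), 209--259.

\bibitem[Mi]{Mi} J. Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.

\bibitem[Ne]{Ne} V. Nekrashevych, \emph{$C^*$-algebras and self-similar groups}, J. Reine Angew. Math. 630 (2009), 59--123.

\bibitem[Pe]{Pe} D. Perrot, \emph{A Riemann--Roch theorem for one-dimensional complex groupoids}, Comm. Math. Phys. 218 (2001), 373--391.

\bibitem[Ph]{Ph} N. C. Phillips, \emph{A classification theorem for nuclear purely infinite simple $C^*$-algebras}, Doc. Math. 5 (2000), 49--114.

\bibitem[Re]{Re} J. Renault, \emph{A groupoid approach to $C^*$-algebras}, Lecture Notes in Math. 793, Springer, 1980.

\bibitem[Ro1]{Ro1} M. R\o rdam, \emph{Ideals in the multiplier algebra of a stable $C^*$-algebra}, J. Operator Theory 25 (1991), 283--298.

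\bibitem[Ro2]{Ro2} M. R\o rdam, \emph{Classification of extensions of certain $C^*$-algebras by their six term exact sequences in $K$-theory}, Math. Ann. 308 (1997), 93--117.

\bibitem[Ro3]{Ro3} M. R\o rdam, \emph{Classification of nuclear, simple $C^*$-algebras}, Encyclopaedia Math. Sci. 126, Springer, 2002, 1--145.

\bibitem[RS]{RS} J. Rosenberg and C. Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. 55 (1987), 431--474.

\bibitem[Th1]{Th1} K. Thomsen, \emph{KMS states and conformal measures}, Comm. Math. Phys. 316 (2012), 615--640.

\bibitem[Th2]{Th2} K. Thomsen, \emph{The groupoid $C^*$-algebra of a rational map}, J. Noncommut. Geom. 8 (2014), 217--264. Statement numbers refer to arXiv:1202.2659.

\end{thebibliography}

\end{document}
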